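# One switching suffices: a short proof of the edge-correlation theorem for random regular hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espuny Díaz, Joos, Kühn and Osthus proved that, in a random regular uniform hypergraph, conditioning on the presence of one sparse set of edges and the absence of another leaves every remaining edge probability asymptotically unchanged. Their proof uses two different switchings, and the analysis of the second needs an averaging argument based on the first. We give a short, self-contained proof with a single switching, counted in both directions by the same union bound. The proof also applies to irregular degree sequences and gives a smaller error term.

## 1. Introduction

An *$r$-graph* on a finite set $V$ is a set of $r$-subsets of $V$, called edges. We write $\Delta(H)$ for the maximum degree of an $r$-graph $H$. Throughout, $r\ge2$ is fixed, and implicit constants depend only on $r$.

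Let $G_{n,d}$ be a uniformly random $d$-regular $r$-graph on an $n$-set $V$, where $r\mid nd$. For disjoint $r$-graphs $H,H'$ on $V$ and an $r$-set $e\notin H\cup H'$, put

$$
P_{H,H'}(e)=\mathbb P\big[e\in G_{n,d}\ \big|\ H\subseteq G_{n,d},\ H'\cap G_{n,d}=\varnothing\big],
\qquad
p=(r-1)!\,\frac d{n^{r-1}}.
$$

The following is the main theorem of Espuny Díaz, Joos, Kühn and Osthus [4]. Their subgraph counts and their main lower bound for property testing rest on it.

**Theorem 1** ([4, Corollary 2.3]). *Suppose that $d\to\infty$, $d=o(n^{r-1})$ and $\Delta(H),\Delta(H')=o(d)$. Then, for every $r$-set $e\notin H\cup H'$,*

$$
P_{H,H'}(e)=p\left(1+O\Big(\frac1n+\frac1d+\frac d{n^{r-1}}+\frac{\Delta(H)}d+\frac{\Delta(H')}d\Big)\right).
$$

As usual, the notation presupposes that the conditioning event is nonempty. Section 3.2 shows that this is automatic in Theorem 1.

### Earlier work

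For graphs, estimates of this kind go back to McKay's switching method [9]. Kim, Sudakov and Vu [7] treated $r=2$ with boundedly many conditioned edges. Gao and Ohapkin [5] extended the case $r=2$ of Theorem 1 to irregular degree sequences using a three-edge switching. Larkin, McKay and Tian [8] sharpened their bounds.

For $r\ge3$, Dudek, Frieze, Ruciński and Šileikis [3] bounded edge probabilities from above by exchanging the rows and columns of an $r\times r$ array of vertices. Kamčev, Liebenau and Wormald [6] use the same switching for an upper bound. Their enumeration method also gives two-sided estimates for near-regular degree sequences, without conditioning. Aldosari and Greenhill [1] allow required or forbidden edges, but in the regular case they need $d=o(n^{1/2})$.

To my knowledge, the only proof of Theorem 1 for $r\ge3$ is the original one. It has three parts.

1. The upper bound [4, Lemma 2.1] comes from the $r\times r$ switching.
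2. The lower bound [4, Lemma 2.2] comes from a second switching, on $r+1$ edges, with four kinds of bad configuration.
3. One of these kinds is controlled only on average over all hypergraphs. For each configuration, the upper bound is applied again in a further conditioned space, and the results are summed.

That second switching cannot be analysed one hypergraph at a time, since some regular hypergraphs admit no reverse move at all (Section 3.4).

### What is new

We use a switching with the following property. *In both directions, every edge to be created, other than $e$, takes $r-1$ of its vertices from independent random edges.* Such a set is unlikely to be an existing or forbidden edge, whatever the hypergraph looks like.

One union bound therefore counts the moves from every hypergraph, in both directions. The second switching, the further conditioning and the averaging are no longer needed. The argument is easiest to state for general degrees, because $H$ and $H'$ then merge into one forbidden set.

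**Theorem 2.** *Let $(d_v)_{v\in V}$ be nonnegative integers with maximum $D$ and sum $M>0$, and let $F$ be an $r$-graph on $V$. Let $\mathcal G$ be the family of $r$-graphs on $V$ with these degrees and with no edge in $F$, and assume $\mathcal G\neq\varnothing$. Let $e\notin F$ be an $r$-set with $\delta:=\min_{v\in e}d_v\ge1$. Put*

$$
q=\frac{(r-1)!}{M^{r-1}}\prod_{v\in e}d_v,
\qquad
\eta=r^6\,\frac DM+(r+1)!\,\big(D+\Delta(F)\big)\Big(\frac DM\Big)^{r-1}.
$$

*If $\eta<1$, then the proportion $\pi$ of members of $\mathcal G$ that contain $e$ satisfies*

$$
(1-\eta)\Big(1-\frac{r^2}\delta\Big)\,q\ \le\ \frac{\pi}{1-\pi}\ \le\ \frac q{1-\eta}.
$$

For $r=2$, our switching is the known three-edge switching used in [4, 5, 8], so the contribution is the case $r\ge3$. The idea of involving extra edges to make switching counts more uniform is due to McKay and Wormald [10]. Arrays of ordered edges appear in [3, 6], and turning required edges into forbidden ones is standard (see [1, 8]).

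Section 2 contains the complete proof of both theorems.

## 2. The proof

Write $e=\{v_1,\dots,v_r\}$ and $\theta=D/M$. Let $\mathcal G_1$ consist of the members of $\mathcal G$ that contain $e$, and let $\mathcal G_0=\mathcal G\setminus\mathcal G_1$.

An *ordered edge* is an edge with an ordering of its vertices. Every $G\in\mathcal G$ has $L=(r-1)!\,M$ ordered edges, of which $(r-1)!\,d_v$ have $v$ in a given coordinate. So each coordinate of a uniformly random ordered edge takes any given value with probability at most $\theta$.

### The switching

Consider arrays of vertices with $r$ columns and $1+r(r-1)$ rows, whose top row is $(v_1,\dots,v_r)$. Repeated entries are allowed. Partition the cells into $r$-tuples, called *blocks*, as follows.

- Below the top row, cut the first column into $r$ pieces of length $r-1$. Put the $i$th cell of the top row in front of the $i$th piece. These are the $r$ *rooted* blocks.
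- Below the top row, cut each other column into $r-1$ pieces of length $r$. These are the other $(r-1)^2$ blocks.

For $r=3$, labelling each cell by its block gives

$$
\begin{array}{ccc}
1&2&3\\ \hline
1&4&6\\
1&4&6\\
2&4&6\\
2&5&7\\
3&5&7\\
3&5&7
\end{array}
$$

A *switching* is a triple $(G_1,G_0,X)$, where $G_1\in\mathcal G_1$, $G_0\in\mathcal G_0$, and $X$ is an array whose rows list the edges of $G_1\setminus G_0$ and whose blocks list the edges of $G_0\setminus G_1$, each edge exactly once. The array and either one of the two $r$-graphs determine the other.

We can try to build a switching from either end.

- **Forward.** Fix $G\in\mathcal G_1$. Call the rows *old* and the blocks *new*. The top row is already filled.
- **Backward.** Fix $G\in\mathcal G_0$. Call the blocks *old* and the rows *new*. Fix any filling of the rooted blocks by orderings of $r$ distinct edges of $G$, the $i$th starting with $v_i$.

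In both cases, fill the remaining old tuples with independent, uniformly random ordered edges of $G$, and call their cells *random*. In both cases we have:

> $(*)$ Every new tuple other than the top row takes its cells from $r$ different old tuples, and its last $r-1$ cells are random.

Indeed, a block meets $r$ different rows, and only its first cell can lie in the top row. A row below the top meets $r$ different blocks, and only its first cell lies in a rooted block.

**Claim.** *In both cases, with probability at least $1-\eta$, deleting the old tuples from $G$ and inserting the new ones gives a switching.*

*Proof.* We exclude two events.

(a) *The vertex in some random cell also appears in another cell.* Two cells of the same old tuple hold different vertices. Cells of different old tuples are independent, so if one of them is random, they agree with probability at most $\theta$. There are at most $r^3$ cells, so (a) has probability at most $r^6\theta$.

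(b) *Some new tuple other than the top row is an ordered edge of $G\cup F$.* Fix a new tuple other than the top row, and condition on its first entry. At most $(r-1)!\,(D+\Delta(F))$ ordered edges of $G\cup F$ start with that vertex. By $(*)$, the tuple equals any one of them with probability at most $\theta^{r-1}$. There are at most $r^2$ new tuples, so (b) has probability at most $(r+1)!\,(D+\Delta(F))\,\theta^{r-1}$.

These two bounds sum to $\eta$. Suppose that neither event occurs.

The old tuples are distinct edges of $G$: the fixed ones are distinct by choice, and each random one is disjoint from all the others. By $(*)$, each new tuple other than the top row has $r-1$ entries that appear nowhere else in the array. Hence the new tuples are $r$-sets, and they are distinct. None lies in $G\cup F$, because (b) fails and, in the backward case, $e\notin G\cup F$.

Finally, the old tuples and the new tuples partition the same cells, so the replacement preserves every degree. Its result lies in $\mathcal G$, and we have a switching. ∎

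### Proof of Theorem 2

For $G\in\mathcal G$, choose edges $f_1\ni v_1,\dots,f_r\ni v_r$ of $G$ independently and uniformly. Let $\tau(G)$ be the probability that they are distinct. Any two coincide with probability at most $1/\delta$, so

$$
1-r^2/\delta\le\tau(G)\le1. \tag{1}
$$

From each $G\in\mathcal G_1$, the forward procedure can produce $L^{r(r-1)}$ arrays. From each $G\in\mathcal G_0$, the backward procedure can fill the rooted blocks in

$$
\tau(G)\prod_{i=1}^r\big((r-1)!\,d_{v_i}\big)=\tau(G)\,q\,L^{r-1}
$$

ways and the other blocks in $L^{(r-1)^2}$ ways. So it can produce $\tau(G)\,q\,L^{r(r-1)}$ arrays.

Every switching arises exactly once in each direction. By the Claim, the number of switchings therefore lies between $(1-\eta)xL^{r(r-1)}$ and $xL^{r(r-1)}$, both for $x=|\mathcal G_1|$ and for $x=q\sum_{G\in\mathcal G_0}\tau(G)$. Hence

$$
(1-\eta)\,q\sum_{G\in\mathcal G_0}\tau(G)\ \le\ |\mathcal G_1|\ \le\ \frac q{1-\eta}\sum_{G\in\mathcal G_0}\tau(G). \tag{2}
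$$

In particular $\mathcal G_0\ne\varnothing$, since $\mathcal G\neq\varnothing$. Divide by $|\mathcal G_0|$ and apply (1). ∎

### Proof of Theorem 1

Take $d_v=d-\deg_H(v)$ and $F=H\cup H'$. The map $G\mapsto G\setminus H$ is a bijection from the conditioning event to $\mathcal G$, so $P_{H,H'}(e)=\pi$.

Every $d_v$ lies between $d-\Delta(H)$ and $d$, and so does $M/n$. Thus $q=p\,(1+O(\Delta(H)/d))$. For large $n$ we also have $\delta\ge d/2$, $D/M\le2/n$ and $D+\Delta(F)\le2d$. So $\eta=O(1/n+d/n^{r-1})=o(1)$, and Theorem 2 gives

$$
\frac\pi{1-\pi}=p\left(1+O\Big(\frac1n+\frac1d+\frac d{n^{r-1}}+\frac{\Delta(H)}d\Big)\right).
$$

In particular $\pi=O(d/n^{r-1})$, so the factor $1-\pi$ is absorbed by the error term. This proves Theorem 1, even without the term $\Delta(H')/d$. ∎

## 3. Complements

Nothing in this section is used in Section 2.

### 3.1. Small degrees

The dependence on $\delta$ can be removed by estimating $\tau$ on average.

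**Proposition 3.** *In Theorem 2, if $\eta\le1/2$, then $|\pi-q|\le3\eta q$.*

*Proof.* Theorem 2 gives $\pi\le q/(1-\eta)\le(1+2\eta)q$. In particular,

$$
\pi\le2q\le2(r-1)!\,D\,\theta^{r-1}\le\eta .
$$

Let $G$ be uniform in $\mathcal G$, and for $i<j$ let $c_{ij}$ count its edges containing both $v_i$ and $v_j$. Apply the upper bound of Theorem 2 to each $r$-set containing these two vertices. Sets in $F$, and sets with a vertex of degree zero, contribute nothing. We get

$$
\frac{\mathbb E\,c_{ij}}{d_{v_i}d_{v_j}}
\le\frac{2(r-1)!}{M^{r-1}}\sum_{W\in\binom V{r-2}}\ \prod_{w\in W}d_w
\le\frac{2(r-1)}M .
$$

Since $1-\tau(G)\le\sum_{i<j}c_{ij}/(d_{v_i}d_{v_j})$, it follows that $\mathbb E\,\tau(G)\ge1-r^3/M\ge1-\eta$. Dividing (2) by $|\mathcal G|$ now gives

$$
\pi\ge(1-\eta)\,q\,\big(\mathbb E\,\tau(G)-\pi\big)\ge(1-\eta)(1-2\eta)\,q\ge(1-3\eta)\,q .\qquad∎
$$

**Corollary 4.** *Suppose that $1\le d=o(n^{r-1})$, $|H|=o(nd)$ and $\Delta(H')=o(n^{r-1})$, and that the conditioning event is nonempty. Then, for every $r$-set $e\notin H\cup H'$,*

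$$
P_{H,H'}(e)=\left(1+O\Big(\frac1n+\frac{|H|}{nd}+\frac{d+\Delta(H')}{n^{r-1}}\Big)\right)\,p\,\prod_{v\in e}\Big(1-\frac{\deg_H(v)}d\Big).
$$

*Proof.* If $\deg_H(v)=d$ for some $v\in e$, both sides vanish. Otherwise, make the same substitution as in the proof of Theorem 1. Then $M=nd-r|H|$, $D\le d$ and $\Delta(F)\le d+\Delta(H')$, and Proposition 3 gives the result. ∎

Corollary 4 contains both Lemma 2.1 and Lemma 2.2 of [4]. It is a two-sided estimate under the hypotheses that [4] uses for the upper bound alone.

### 3.2. The conditioning event in Theorem 1 is nonempty

Let $n$ be large. Among $r$-graphs on $V$ with $nd/r$ edges, take one that minimises the sum of the squared degrees. If it is not regular, then $\deg u\ge\deg v+2$ for some $u,v$. More edges contain $u$ but not $v$ than contain $v$ but not $u$. So, in some edge of the first kind, replacing $u$ by $v$ produces a non-edge. This replacement lowers the sum, a contradiction. Hence a $d$-regular $r$-graph exists.

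Now impose the conditions given by $H$ and $H'$ one edge at a time. At each step, the estimate of Section 2 shows that the next edge has conditional probability $(1+o(1))p$, uniformly over the steps. This lies strictly between $0$ and $1$, so the event remains nonempty.

### 3.3. Overlapping Hamilton cycles

An *$\ell$-overlapping Hamilton cycle* consists of intervals of length $r$ in a cyclic ordering of $V$, with consecutive intervals sharing exactly $\ell$ vertices. The following was conjectured in [3] and proved in [4], using a result of Altman, Greenhill, Isaev and Ramadurai [2] for bounded $d$. Counting short paths handles all $d$ at once.

**Corollary 5.** *If $2\le\ell<r$ and $1\le d=o(n^{\ell-1})$, then with probability $1-o(1)$ there is no $\ell$-overlapping Hamilton cycle in $G_{n,d}$.*

*Proof.* Let $t=\lceil\log n\rceil$. By repeated use of the upper bound in Corollary 4, any $t$ given distinct edges are all present with probability at most $(2p)^t$. Any $t$ consecutive edges of such a cycle are specified by a sequence of $\ell+t(r-\ell)$ distinct vertices. So the probability that a cycle exists is at most

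$$
n^{\ell+t(r-\ell)}(2p)^t=n^\ell\left(\frac{2(r-1)!\,d}{n^{\ell-1}}\right)^{t}=o(1).\qquad∎
$$

### 3.4. Why the earlier switching needs averaging

The reverse move in [4, Lemma 2.2] chooses edges $f_i\ni v_i$ and one further edge $\{u_1,\dots,u_r\}$ disjoint from them. It replaces these by $e$ and the sets $(f_i\setminus\{v_i\})\cup\{u_i\}$. Each of the latter sets keeps $r-1$ vertices of a single old edge, which can force it to be present already.

For example, let $r=3$ and split $V$ into sets $U$ and $W$ with $|W|=n/3$. Fix a perfect matching of $U$, and let $G$ consist of all triples formed by a matching pair and a vertex of $W$. Then $G$ is $(n/3)$-regular, which is within the range of Theorem 1.

Take $e\subseteq W$. In any attempted move some $u_i$ lies in $W$, while $f_i\setminus\{v_i\}$ is a matching pair. So $(f_i\setminus\{v_i\})\cup\{u_i\}$ is already an edge, and $G$ admits no reverse move. Property $(*)$ removes this obstruction.

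## References

1. H. S. Aldosari and C. Greenhill, Enumerating sparse uniform hypergraphs with given degree sequence and forbidden edges, *European J. Combin.* 77 (2019). arXiv:1805.04991.
2. D. Altman, C. Greenhill, M. Isaev and R. Ramadurai, A threshold result for loose Hamiltonicity in random regular uniform hypergraphs, *J. Combin. Theory Ser. B* 142 (2020).
3. A. Dudek, A. Frieze, A. Ruciński and M. Šileikis, Embedding the Erdős–Rényi hypergraph into the random regular hypergraph and Hamiltonicity, *J. Combin. Theory Ser. B* 122 (2017). arXiv:1508.06677.
4. A. Espuny Díaz, F. Joos, D. Kühn and D. Osthus, Edge correlations in random regular hypergraphs and applications to subgraph testing, *SIAM J. Discrete Math.* 33 (2019). arXiv:1803.09223.
5. P. Gao and Y. Ohapkin, Subgraph probability of random graphs with specified degrees and applications to chromatic number and connectivity, *Random Structures Algorithms* 62 (2023). arXiv:2007.02216.
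6. N. Kamčev, A. Liebenau and N. Wormald, Asymptotic enumeration of hypergraphs by degree sequence, *Advances in Combinatorics* 2022:1. arXiv:2008.07757.
7. J. H. Kim, B. Sudakov and V. Vu, Small subgraphs of random regular graphs, *Discrete Math.* 307 (2007).
8. J. Larkin, B. D. McKay and F. Tian, Subgraphs in random graphs with specified degrees and forbidden edges, arXiv:2510.24276 (2025).
9. B. D. McKay, Subgraphs of random graphs with specified degrees, *Congr. Numer.* 33 (1981).
10. B. D. McKay and N. C. Wormald, Uniform generation of random regular graphs of moderate degree, *J. Algorithms* 11 (1990).
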